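\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{defd}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\dive}{\operatorname{div}}

\title{Convergence of the discrete adjoints of implicit--explicit relaxation
schemes across shocks in several space dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Implicit--explicit (IMEX) relaxation schemes are a standard tool in the optimal
control of conservation laws. In one space dimension a discrete adjoint can give
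a wrong gradient when a shock is present, and the usual remedies widen the
numerical shock or alter the adjoint. This paper shows that, for large classes of
scalar problems in two and more dimensions, no remedy is needed. If the initial
control contains an arbitrarily small smooth random perturbation, then the
directional derivatives given by the unmodified discrete adjoint converge in mean
to those of the continuous tracking functional. No relation between mesh size and
relaxation parameter is required, and the result holds for every convergent
monotone scheme. It covers all bounded data for fluxes $b(x)\phi(y)$ with arbitrary
smooth $\phi$, compressive fronts for general fluxes at all times, and all
solutions whose domains of dependence are null sets. A rate of convergence and a
representation of the continuous adjoint are also derived. An example proves that
the statement is false in one dimension.
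\end{abstract}

\noindent\textbf{Key words.} IMEX schemes, optimal control, discrete adjoints,
conservation laws, shocks

\noindent\textbf{AMS subject classifications.} 49M25, 65M12, 35L65, 49K20

\section{Introduction}

Gradient methods for optimal control usually differentiate a discretization of
the state equation. Whether this yields the gradient of the continuous problem
has been studied for many classes of schemes. For Runge--Kutta methods and
ordinary differential equations the answer is given by the order conditions of
Hager \cite{Hager}. Herty, Pareschi and Steffensen \cite{HPS} derived such
conditions for implicit--explicit (IMEX) methods and showed that discretization
and optimization commute. They left the application to partial differential
equations to later work.

A main source of IMEX discretizations is the relaxation approximation of
conservation laws \cite{JX,AN}. It leads to systems
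\[
w'(t)=f(w(t))+g(w(t)),
\]
where $f$ is a discrete linear transport operator on a mesh of size $h$ and $g$
is a stiff source with relaxation time $\varepsilon$. Adjoint schemes of this
type were proposed in \cite{BH,HPS2}. The state converges as $h$ and
$\varepsilon$ tend to zero in any order. One would like the same to hold for the
gradient.

Shocks are the obstacle. In one dimension the continuous calculus is well
developed \cite{BM,Ul}, and it requires an interior boundary condition for the
adjoint along each shock. Giles \cite{Gi} found that discrete adjoints may violate
this condition however fine the mesh is. Giles and Ulbrich \cite{GU} proved
convergence for convex scalar laws when the numerical viscosity is raised from
order $h$ to order $h^\alpha$, $\alpha<1$. In \cite{SSUM} convergence is obtained
instead by changing the end data of the adjoint scheme. Recent approaches track
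the shock \cite{HZ} or regularize the equation \cite{Sch}. In several dimensions,
sensitivities of shocks are studied in \cite{LZ,DHKM}, but we know of no
convergence theorem for a discrete adjoint.

Here we prove such a theorem for schemes with their natural shock width, and find
that the error observed by Giles depends on the dimension. In one dimension a set
of initial points of positive measure is mapped to a single shock point, whose
position within a cell affects the whole gradient. In several dimensions different
parts of a shock depend on different initial points. We show that their errors
are asymptotically uncorrelated and cancel. The tool is the weak continuity of
Jacobian determinants \cite{Ball,Tar}, which we apply in the space of controls.
The numerical shock layer is never analysed. The result concerns typical controls,
and it must, since planar data reproduce the one-dimensional failure.

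Section 2 introduces the scheme and its adjoint. The continuous adjoint is
identified in Theorem \ref{thm:adjoint}, and the main result is Theorem
\ref{thm:main}. It rests on Theorem \ref{thm:defect}, which bounds the asymptotic
gradient error for every flux and dimension. A rate is given in Theorem
\ref{thm:rate}. Section 4 contains the one-dimensional counterexample. Two
auxiliary proofs are collected in an appendix.

\section{IMEX relaxation schemes for optimal control problems}

\subsection{The optimal control problem}

Fix $T>0$ and a compact interval $I=[k_-,k_+]$, and put $\W=\R^d\times I$. For
measurable controls $u:\R^d\to I$ we consider
\begin{subequations}\label{OCP}
\begin{align}
(OCP)\qquad&\min\; J(u)=j(y(T)),\qquad j(y)=\int_{\R^d}\Phi(x,y(x))\,dx,\\
&y_t+\dive F(x,y)=0,\qquad y(0)=u.\label{state}
\end{align}
\end{subequations}
Here $\Phi,\Phi_y\in C_c(\W)$, and $y$ is the entropy solution \cite{Kr}. We write
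$Su=y(T)$. The flux is
\begin{equation}\label{flux}
F(x,y)=\sum_{l=1}^L b_l(x)M_l(y),\qquad \dive b_l=0,\qquad
\sum_{l=1}^LM_l(y)=y,\qquad M_l'>0\text{ on }I,
\end{equation}
where $b_l$ and $M_l$ are smooth, and $b_l$ and its derivatives are bounded. Every
sum $\sum_{i=1}^m B_i(x)\phi_i(y)$ with such fields $B_i$ and smooth $\phi_i$ has
this form: take $b_{\pm i}=\pm\Lambda B_i$ and
$M_{\pm i}=y/(2m)\pm\phi_i/(2\Lambda)$ with $\Lambda$ large. In particular, so does
every smooth flux $F(y)$. The associated relaxation system is
\[
w^l_t+b_l\cdot\nabla w^l=\frac1\varepsilon\big(M_l(y)-w^l\big),\qquad
y=\sum_l w^l .
\]
On a Cartesian mesh of size $h$ let $b^l_{KK'}$ be the flux of $b_l$ from the cell
$K$ into its neighbour $K'$. With $r^\pm=\max(\pm r,0)$, the upwind transport and
the source are
\[
f(w)^l_K=h^{-d}\sum_{K'}(b^l_{KK'})^-\,(w^l_{K'}-w^l_K),\qquad
g(w)^l_K=\varepsilon^{-1}\big(M_l(y_K)-w^l_K\big).
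\]
Let $\Delta t=\lambda h$ with fixed $\lambda>0$ such that
$d\lambda\max_l\|b_l\|_\infty\le1$, and let $N=\lfloor T/\Delta t\rfloor$. The IMEX
Euler scheme $w_{n+1}=w_n+\Delta t\,f(w_n)+\Delta t\,g(w_{n+1})$ reads
\begin{equation}\label{IMEX}
w_*=w_n+\Delta t\,f(w_n),\qquad y_{n+1}=\sum_lw_*^l,\qquad
w_{n+1}=(1-\kappa)w_*+\kappa M(y_{n+1}),
\end{equation}
where $\kappa=\Delta t/(\varepsilon+\Delta t)$. The value $\varepsilon=0$ is
allowed. We start from $w_{0,K}=M(u_K)$, with $u_K$ the cell average of $u$, and
set $S_hu=y_N$ and $J_h(u)=j(S_hu)$. As in \cite{HPS}, differentiation of the
scheme gives the discrete adjoint equations
\begin{subequations}\label{ADJ}
\begin{align}
P^l&=(1-\kappa)\,p^l_{n+1}+\kappa\sum_iM_i'(y_{n+1})\,p^i_{n+1},\\
p^l_{n,K}&=P^l_K+\Delta t\,h^{-d}\sum_{K'}(b^l_{KK'})^+\,(P^l_{K'}-P^l_K),\qquad
p^l_{N,K}=h^{-d}\int_K\Phi_y(x,y_{N,K})\,dx .
\end{align}
\end{subequations}
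Then $J_h'(u)v=\int p_h\,v\,dx$, where $p_h=\sum_lM_l'(u_K)\,p^l_{0,K}$ on $K$. Only
two properties of the scheme will be used.

\begin{defd}\label{def:mono}
A family of maps $S_h$ of the set of controls into itself is a \emph{monotone
discretization} if, for all controls $u,\tilde u$,
\begin{itemize}
\item[(A1)] $\int(S_hu-S_h\tilde u)^+dx\le\int(u-\tilde u)^+dx$,
\item[(A2)] $S_hu\to Su$ in $L^1_{\rm loc}$ as $h\to0$.
\end{itemize}
\end{defd}

\begin{prop}\label{prop:scheme}
For every choice of $\varepsilon=\varepsilon(h)\ge0$ with $\varepsilon(h)\to0$, the
scheme \eqref{IMEX} is a monotone discretization.
\end{prop}

This is of a known type \cite{AN}, and a proof is included in Appendix A1. Monotone
finite volume schemes on unstructured meshes \cite{CH} are further examples. The
exact map $S$ satisfies (A1) as well \cite{Kr}.

Next we say what a typical control is. Let $\omega$ be a bounded open set on which
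the control may be varied, and let $\chi\ge0$ be smooth with $\{\chi>0\}=\omega$. Let
$\tau_i$ be the real trigonometric basis of an open cube containing $\bar\omega$,
with frequencies $\nu_i$. Let $\bar u$ be any measurable function with values in a
compact subset of the interior of $I$. We put
\begin{equation}\label{controls}
u_\theta=\bar u+\sum_i\theta_ie_i,\qquad
e_i=c_0(1+|\nu_i|)^{-s}\chi\tau_i,\qquad \theta_i\in[-1,1].
\end{equation}
Here $s>d+2$, so the series converges in $C^2$. The amplitude $c_0>0$ may be as
small as we like, and is taken so small that the values of all $u_\theta$ stay
away from the ends of $I$. The $\theta_i$ are independent with density
$\cos^2(\pi\theta_i/2)$, and $\PP$, $\E$ denote probability and expectation. The
linear span $V$ of the $e_i$ is dense in $L^1(\omega)$. It contains $\chi$, and is
therefore spanned by countably many nonnegative functions.

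\subsection{Discrete and continuous optimality systems}

The continuous adjoint is transported along characteristics. We define these
without any regularity assumption, adapting the notion of Dafermos \cite{Da}. For a
bounded measurable function $y$, let $Y(z)$ be the closed interval between its
essential lower and upper limits at the point $z$. We call $z$ \emph{regular} if,
for every $k$ in the interior of $Y(z)$, both $\{y>k\}$ and $\{y<k\}$ have positive
upper density at $z$. Points of continuity are regular. So are the points of a
shock surface with continuous states on both sides. We use $Y(t,x)$ for the
solution in space-time, and $Y_T(x)$ for the function $y(T,\cdot)$. The uniform
distribution on a one-point interval is the Dirac mass.

\begin{defd}
A Lipschitz curve $X:[0,T]\to\R^d$ is a \emph{characteristic} if, for almost every
$t$, $\dot X(t)$ is the mean of $F_y(X(t),\cdot)$ with respect to a probability
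measure on $Y(t,X(t))$, and this measure is uniform whenever $(t,X(t))$ is regular.
The \emph{domain of dependence} $D(x)$ is the set of initial points $X(0)$ of all
characteristics with $X(T)=x$.
\end{defd}

Thus $\dot X=F_y(X,y)$ where $y$ is continuous, and $\dot X=[F]/[y]$ on a shock,
where brackets denote jumps.

\begin{thm}\label{thm:adjoint}
For almost every $\theta$ there is $p\in L^\infty(\omega)$ such that
$J'(u_\theta)v=\int_\omega p\,v$ for all $v\in L^\infty(\omega)$. For almost every
$a\in\omega$ there are a random characteristic $X$ with $X(0)=a$ and a random number
$k\in Y_T(X(T))$ such that $p(a)$ is the mean of $\Phi_y(X(T),k)$. Given $X(T)$, the
number $k$ is uniformly distributed if $X(T)$ is a regular point of $y(T,\cdot)$.
\end{thm}

If only one characteristic starts at $a$, then $p(a)$ is the value of $\Phi_y$ at
its end point, or the value of $[\Phi]/[y]$ if it ends on a shock. This is the
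interior boundary condition of \cite{Ul,Gi} in several dimensions.

\begin{defd}
Let $F=F(y)$. A control $u\in C^2(\R^d)$ is a \emph{compressive front} if
$\nabla u\ne0$ on $\bar\omega$ and $\nabla u$ takes its values in a closed convex cone
$\C$ such that $F''(k)\cdot n<0$ for all $k\in I$ and $n\in\C\setminus\{0\}$.
\end{defd}

The main result states that the discrete adjoint finds the function $p$ of Theorem
\ref{thm:adjoint}.

\begin{thm}\label{thm:main}
Let $d\ge2$ and let $S_h$ be a monotone discretization, for instance the IMEX
scheme \eqref{IMEX} with any $\varepsilon(h)\to0$. Let $p_h$ be the gradient of $J_h$
at $u_\theta$. Let $G$ be a measurable set of parameters such that one of the
following holds for each $\theta\in G$.
\begin{enumerate}
\item[(i)] The flux has the form $F(x,y)=b(x)\phi(y)$.
\item[(ii)] $F=F(y)$, and $u_\theta$ is a compressive front.
\item[(iii)] $D(x)$ has Lebesgue measure zero for every $x$.
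\end{enumerate}
Then
\[
\lim_{h\to0}\E\Big[\one_G\,\Big|\int_\omega(p_h-p)\,v\,dx\Big|\Big]=0
\qquad\text{for all }v\in L^1(\omega).
\]
\end{thm}

Theorem \ref{thm:main} is proved in Section 3. Theorem \ref{thm:adjoint} follows from
two lemmas. The first represents the derivatives of all cost functionals by one
positive kernel. For $\psi\in C_c(\W)$ put
\[
j_\psi(y)=\int_{\R^d}\int_{k_-}^{y(x)}\psi(x,k)\,dk\,dx .
\]
Up to a constant, $j=j_\psi$ with $\psi=\Phi_y$.

\begin{lem}\label{lem:kernel}
For almost every $\theta$ there are nonnegative measures $Z^a$ on $\W$ of mass at
most one, measurable in $\theta$ and $a\in\omega$, such that
\[
\frac{d}{dr}\,j_\psi\big(S(u_\theta+rv)\big)\Big|_{r=0}
=Z(v,\psi):=\int_\omega v(a)\int_\W\psi\,dZ^a\,da
\]
for all $v\in L^\infty(\omega)$ and $\psi\in C_c(\W)$. In the same way $S_h$ has a
kernel $Z_h$. The map $u\mapsto y$ into functions of $(t,x)$ has a kernel $\hat Z$ on
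$[0,T]\times\W$, with masses at most $T$.
\end{lem}

\begin{proof}
By (A1), $u\mapsto j_\psi(Su)$ is Lipschitz in $L^1$ with constant $\|\psi\|_\infty$.
Apply Rademacher's theorem in the first $n$ parameters, for each $n$ and for a
countable dense set of $\psi$. For almost every $\theta$ the derivative then exists
for these $\psi$ and all $v\in V$, and it is linear in $v$. By the Lipschitz bound
it exists for all $\psi$ and $v$, and extends to a bounded bilinear form on
$L^1(\omega)\times C_c(\W)$. For $0\le\psi\le1$, (A1) gives $Z(v,\psi)\le\int v^+$. So
the form is positive, and the Riesz theorem gives the measures. The other two cases
are identical.
\end{proof}

In particular $p(a)=\int\Phi_y\,dZ^a$ and $p_h(a)=\int\Phi_y\,dZ_h^a$, and both are
bounded by $\|\Phi_y\|_\infty$. The second lemma uses the level function of a
monotone family of solutions, an idea of Brenier \cite{Br}.

\begin{lem}\label{lem:levels}
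For almost every $\theta$ and $a$, the measure $\hat Z^a$ is carried by
$\{k\in Y(t,x)\}$, and its conditional distribution in $k$ is uniform on $Y(t,x)$ at
regular points $(t,x)$. The same holds for $Z^a$ and $Y_T$.
\end{lem}

\begin{proof}
We treat $\hat Z$ and write $z=(t,x)$. The proof for $Z$ is the same with $z=x$.
Both properties are linear conditions on a signed measure, and they are preserved
by limits in total variation. It therefore suffices to prove them for
$\hat Z(v,\cdot)$ with $0\le v\in V$. By Fubini's theorem it suffices to do so for
almost every $r$ on a segment of controls $u+rv$, $r_0<r<r_1$. Let $y_r$ be the
solutions, which increase with $r$, and let $Y_r$ and $\hat Z_r$ be their intervals
and kernels. Put
\[
R(z,k)=\inf\{r\in\mathbb Q\cap(r_0,r_1):\ y_r(z)>k\},\qquad\inf\emptyset=r_1 .
\]
This function is nondecreasing in $k$. For each $r$ and $k$, up to null sets,
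\begin{equation}\label{sandwich}
\{R(\cdot,k)<r\}\subset\{y_r>k\}\subset\{R(\cdot,k)\le r\}.
\end{equation}
Hence, for $r<r'$ outside a countable set,
\[
\iint_{\{r<R\le r'\}}\psi\,dz\,dk=\int\!\!\int_{y_r(z)}^{y_{r'}(z)}\psi\,dk\,dz
=\int_r^{r'}\hat Z_\rho(v,\psi)\,d\rho .
\]
So $\hat Z_r(v,\cdot)\,dr$ is the image of Lebesgue measure on $\{r_0<R<r_1\}$ under
$(z,k)\mapsto(R,z,k)$. Given $(r,z)$, the variable $k$ is therefore uniform on the
interval $L_r(z)=\overline{\{k:R(z,k)=r\}}$. We have to compare $L_r(z)$ with $Y_r(z)$.

We may discard a Lebesgue null set of $z$ and a countable set of $r$. We may thus
assume the following for all rational $k$ and all rational balls $B\ni z$. The
function $R(\cdot,k)$ is approximately continuous at $z$, the value $R(z,k)$ lies
between its essential infimum and supremum on $B$, and $r$ is equal to neither of
these two numbers.

Suppose that $\max Y_r(z)<k<\max L_r(z)$ for a rational $k$. By \eqref{sandwich},
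$R(\cdot,k)\ge r$ almost everywhere on some such ball, while $R(z,k)\le r$. Then $r$
is the essential infimum, which was excluded. The lower end is treated alike, so
$L_r(z)\subset Y_r(z)$. Now let $z$ be regular for $y_r$, and let $k$ be a rational
interior point of $Y_r(z)$. By \eqref{sandwich}, each of the inequalities
$R(\cdot,k)\le r$ and $R(\cdot,k)\ge r$ holds on a set of positive upper density at
$z$. Hence $R(z,k)=r$, and $L_r(z)=Y_r(z)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:adjoint}]
Differentiate the weak form of \eqref{state} by Lemma \ref{lem:kernel}. For almost
every $a$ and all $\varphi\in C^1_c([0,T]\times\R^d)$ this gives
\[
\int\varphi(T,x)\,dZ^a-\varphi(0,a)
=\int\big(\varphi_t+F_y(x,k)\cdot\nabla\varphi\big)\,d\hat Z^a .
\]
The measures are finite, so functions of $t$ alone are admissible too. It follows
that the $(t,x)$-marginal of $\hat Z^a$ is $\mu_t\,dt$ with probability measures
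$\mu_t$. These solve a continuity equation whose bounded velocity is the conditional
mean of $F_y(x,k)$. Moreover $\mu_0=\delta_a$, and $\mu_T$ is the $x$-marginal of
$Z^a$. By the superposition principle \cite[Theorem 8.2.1]{AGS}, such a solution is
the law at time $t$ of a random integral curve $X$ of the velocity field. By Lemma
\ref{lem:levels}, $X$ is almost surely a characteristic, and $k$ is distributed as
claimed.
\end{proof}

We comment on the three cases of Theorem \ref{thm:main}. In case (i) nothing is
assumed about the solution. The function $\bar u$ need only be bounded, and $\phi$
need not be convex. This covers the Burgers equation in several dimensions and the
Buckley--Leverett equation in a smooth stationary velocity field.

Case (ii) allows fluxes whose direction changes with $y$, and any horizon $T$, so
that shocks may form and merge without restriction. For example, let
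$F=(y^2/2,y^3/3)$, $I=[-1,1]$ and $\C=\{3|n_2|\le-n_1\}$. If $\bar u\in C^2$ has its
gradient in $\C$, and in the interior of $\C$ on $\bar\omega$, then (ii) holds for all
$\theta$ when $c_0$ is small.

Case (iii) contains, for any flux, the piecewise Lipschitz solutions with finitely
many disjoint $C^1$ shocks that satisfy the strict Lax inequalities. A backward
characteristic then follows a unique curve on a shock and leaves it at most once,
to one of two sides. So $D(x)$ lies in two Lipschitz arcs.

\section{Properties of the discrete adjoint}

\subsection{An estimate for the gradient error}

In this subsection the dimension and the flux are arbitrary. We regard $Z$ as the
measure $Z^a(dq)\,da$ on $\omega\times\W$, and denote its second marginal by $\sigma$.
Let $Z=Z_{\rm ac}+Z_{\rm s}$ be its Lebesgue decomposition with respect to
$da\otimes\sigma$. Thus $Z_{\rm s}$ is the largest part of $Z$ that is carried by a
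Borel set $\Sigma$ all of whose sections $\Sigma^q=\{a:(a,q)\in\Sigma\}$ are Lebesgue
null. Only the remaining part can contribute to the error.

\begin{thm}\label{thm:defect}
For every monotone discretization, every measurable set $G$ of parameters and every
$v\in L^\infty(\omega)$,
\[
\limsup_{h\to0}\E\Big[\one_G\Big|\int_\omega(p_h-p)v\,dx\Big|\Big]
\le2\,\E\Big[\one_G\int|v(a)|\,|\Phi_y(q)|\,dZ_{\rm ac}(a,q)\Big].
\]
\end{thm}

We write $W_h=Z_h-Z$. The proof uses that this kernel is the derivative of a small
function of $\theta$.

\begin{lem}\label{lem:minor}
For $v,\tilde v\in L^1(\omega)$ and $\psi,\tilde\psi\in C_c(\W)$, the functions
\[
W_h(v,\psi)\qquad\text{and}\qquad
W_h(v,\psi)W_h(\tilde v,\tilde\psi)-W_h(\tilde v,\psi)W_h(v,\tilde\psi)
\]
of $\theta$ tend to zero weakly-$*$ in $L^\infty(\PP)$.
\end{lem}

\begin{proof}
Since $|W_h(v,\psi)|\le2\|v\|_1\|\psi\|_\infty$, we may take $v,\tilde v\in V$ and test
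with a smooth function $\gamma$ of finitely many parameters. Put
$A=j_\psi(S_hu_\theta)-j_\psi(Su_\theta)$, and define $\tilde A$ likewise with
$\tilde\psi$. For $v=\sum\alpha_ie_i$ let
\[
\partial_v=\sum\alpha_i\partial_{\theta_i},\qquad
D_v\gamma=\partial_v\gamma-\pi\gamma\sum\alpha_i\tan(\pi\theta_i/2).
\]
Then $W_h(v,\psi)=\partial_vA$. The density of each $\theta_i$ vanishes at $\pm1$, so
integration by parts gives
\begin{subequations}\label{parts}
\begin{align}
\E[\gamma\,\partial_vA]&=-\E[A\,D_v\gamma],\label{partsa}\\
\E\big[\gamma\,(\partial_vA\,\partial_{\tilde v}\tilde A
-\partial_{\tilde v}A\,\partial_v\tilde A)\big]
&=-\E\big[A\,(D_v\gamma\,\partial_{\tilde v}\tilde A
-D_{\tilde v}\gamma\,\partial_v\tilde A)\big].\label{partsb}
\end{align}
\end{subequations}
In \eqref{partsb} the second derivatives cancel for smooth $\tilde A$, and the
Lipschitz case follows by mollification. By (A2), $A\to0$ pointwise and boundedly.
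The derivatives of $\tilde A$ are bounded, and $D_v\gamma\in L^2(\PP)$. Hence both
right-hand sides tend to zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:defect}]
Put $\psi=\Phi_y$. We may assume $|v|\le1$ and $|\psi|\le1$. Fix $\eta>0$. Fix also a
countable family of continuous functions $\W\to[0,1]$ which contains, for any compact
set and any neighbourhood of it, a function equal to one on the set and zero outside
the neighbourhood. A \emph{system} consists of a finite partition of $\omega$ into its
intersections $Q_i$ with dyadic cubes, and of functions $\zeta_i$ from this family,
such that
\begin{equation}\label{thin}
\sum_i|Q_i|\,\zeta_i(q)\le\eta\qquad\text{for all }q\in\W .
\end{equation}
There are countably many systems. For a given system let
$\ell(Z)=\sum_iZ\big(|v|\one_{Q_i},|\psi|(1-\zeta_i)\big)$.

We claim that almost every $\theta$ has a system with
\begin{equation}\label{leak}
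\ell(Z)\le\int|v|\,|\psi|\,dZ_{\rm ac}+\eta .
\end{equation}
Choose a compact set $\Sigma$ with null sections whose complement has
$Z_{\rm s}$-measure at most $\eta$. Let $\Sigma_r$ be its $r$-neighbourhood. If
$q_n\to q$ and $r_n\to0$, then the sections $\Sigma_{r_n}^{q_n}$ eventually lie in any
given neighbourhood of the null set $\Sigma^q$. By compactness there is thus $r>0$
with $|\Sigma_r^q|\le\eta$ for all $q$. Take cubes of diameter less than $r/2$. Let
$\zeta_i=1$ on the projection of $\Sigma\cap(\bar Q_i\times\W)$ to $\W$, and
$\zeta_i=0$ at distance $r/2$ or more from it. If $\zeta_i(q)>0$, then
$Q_i\subset\Sigma_r^q$. This gives \eqref{thin}. The integrand of $\ell(Z)$ vanishes on
$\Sigma$, which gives \eqref{leak}.

Up to a null set, $G$ is therefore a countable disjoint union of measurable sets on
each of which one system satisfies \eqref{leak}. Let $G'$ be one of them. With
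$v_i=v\one_{Q_i}$ and $\psi_i=\psi\zeta_i$ put $U_h=\sum_iW_h(v_i,\psi_i)$. Both kernels
are positive, so
\[
|W_h(v,\psi)-U_h|\le\ell(Z_h)+\ell(Z).
\]
By Lemma \ref{lem:minor}, $\E[\one_{G'}\ell(Z_h)]\to\E[\one_{G'}\ell(Z)]$. The same
lemma allows us to exchange the directions in each term of $U_h^2$:
\[
\E[\one_{G'}U_h^2]
=\E\Big[\one_{G'}\sum_{i,m}W_h(v_m,\psi_i)\,W_h(v_i,\psi_m)\Big]+o(1).
\]
Since $|W_h(v_m,\psi_i)|\le2\|v_m\|_1$, the double sum is bounded in modulus by
\begin{equation}\label{swap}
2\,(Z_h+Z)\Big(\sum_i|v_i|,\ \sum_m\|v_m\|_1|\psi_m|\Big)
\le4\|v\|_1\,\sup_\W\sum_m\|v_m\|_1|\psi_m| .
\end{equation}
By \eqref{thin} this is at most $4|\omega|\eta$. The Cauchy--Schwarz inequality and
\eqref{leak} now yield
\[
\limsup_{h\to0}\E\big[\one_{G'}|W_h(v,\psi)|\big]
\le\E\Big[\one_{G'}\Big(2\int|v||\psi|\,dZ_{\rm ac}+2\eta+2\sqrt{|\omega|\eta}\Big)\Big].
\]
As $W_h(v,\psi)$ is uniformly bounded, we may sum over the sets $G'$. Then we let
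$\eta\to0$.
\end{proof}

\subsection{Compressive fronts}

For compressive fronts we show that the random characteristic of Theorem
\ref{thm:adjoint} is in fact deterministic.

\begin{prop}\label{prop:front}
Let $d\ge2$ and $F=F(y)$. For almost every $\theta$ for which $u_\theta$ is a
compressive front, and almost every $a\in\omega$, the $x$-marginal of $Z^a$ is a
Dirac mass at a point $X(T;a)$. For every $x$, the set $\{a:X(T;a)=x\}$ is null.
\end{prop}

\begin{proof}
Write $u=u_\theta$. Choose coordinates $x=(x_1,x')$ such that $F''(k_-)$ points in the
$x_1$-direction. For some $c>0$ we then have $F''(k)\cdot n\le-c|n|$ and
$n_1\le-c|n|$ on $\C$. Put $F_n=-n\cdot F$. The following facts are verified in
Appendix A2.
\begin{itemize}
\item[(F1)] For $\inf u<k<\sup u$ we have $\{y>k\}=\{x_1<\xi(t,x',k)\}$, where $\xi$ is
uniformly Lipschitz in $(t,x')$ and $n=(-1,\nabla_{x'}\xi)\in\C$ almost everywhere.
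Every point $z$ is regular. It lies on the graph of $\xi(\cdot,k)$ if $k$ is interior
to $Y(z)$, and only if $k\in Y(z)$. If $z'$ arises from $z$ by increasing $x_1$, then
$\max Y(z')\le\min Y(z)$.
\item[(F2)] For almost every $(t,x',k)$, $\xi_t$ is the mean of $F_n'$ over
$Y(t,\xi,x')$.
\item[(F3)] $y(t,x)=u\big(x-tF'(y(t,x))\big)$ almost everywhere.
\end{itemize}

\emph{Step 1. Absolute continuity.} Let $v\in V$. We have $\partial_1u\le0$ everywhere
and $\partial_1u<0$ on $\bar\omega$. So for small $r>0$ the control $u+rv$ lies between
the translates of $u$ by $\pm Cr$ in the $x_1$-direction. The same then holds for the
solutions. They are monotone in $x_1$, so their difference has $L^1$ norm at most
$C'r$ on each line in this direction. Hence the $x'$-marginal of $|Z(v,\cdot)|$ and
the $(t,x')$-marginal of $|\hat Z(v,\cdot)|$ are absolutely continuous. By density
this holds for all $v\in L^1(\omega)$. As $d\ge2$, the $x$-marginal of $\sigma$ has no
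atoms, so the second claim will follow from the first. Moreover, for almost every
$a$, the curve $(t,X'(t))$ of Theorem \ref{thm:adjoint} almost surely spends zero
time in any given null set.

\emph{Step 2. Gaps close.} Put $Y(t)=Y(t,X(t))$ and
$\gamma_k(t)=\xi(t,X'(t),k)-X_1(t)$. By Step 1 and Fubini's theorem, almost surely,
for almost every $k$ and $t$, the function $\xi(\cdot,k)$ is differentiable at
$(t,X'(t))$ and (F2) holds there. With $Y^*=Y(t,\xi,X'(t))$ we get
\[
\dot\gamma_k=\xi_t+n\cdot\dot X
=\big(\text{mean of $F_n'$ over }Y^*\big)-\big(\text{mean of $F_n'$ over }Y(t)\big).
\]
If $\gamma_k>0$, then $Y^*$ lies below $Y(t)$, and if $\gamma_k<0$ it lies above. In
both cases the midpoints are at least $|Y(t)|/2$ apart. Since $F_n''\ge c$,
\begin{equation}\label{gap}
\frac{d}{dt}|\gamma_k|\le-\frac c2\,|Y(t)|\qquad\text{wherever }\gamma_k\ne0 .
\end{equation}
Call a characteristic \emph{admissible} if \eqref{gap} holds for almost every $k$ and
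$t$. It suffices to show that at most one admissible characteristic starts at
almost every $a$.

By \eqref{gap}, $\gamma_k$ never changes sign, and it stays zero once it is zero. By
(F1) it follows that $u(a)\in Y(t)$ for all $t$, and that the intervals $Y(t)$ increase
with $t$. Let $t_*$ be the infimum of the times with $|Y(t)|>0$, and $t_*=T$ if there
are none. Then $X(t)=a+tF'(u(a))$ for $t\le t_*$.

\emph{Step 3. The first shock has positive strength.} Put $Q=F''(u)\cdot\nabla u$. For
fixed $a\in\omega$ there is $v\in V$ that vanishes to first order at $a$ and has a
positive definite Hessian there. On each line $u+rv$ the number
$F''(u(a))\cdot\nabla Q(a)$ is a nonconstant affine function of $r$. By Fubini's
theorem it is nonzero for almost every $\theta$ and $a$, which we now assume.

Suppose that $t_*<T$ and $|Y(t_*)|=0$. Then $y$ is essentially continuous at
$z=(t_*,X(t_*))$ with value $u(a)$. Let $\Gamma(t,a')=(t,a'+tF'(u(a')))$. By (F3), almost
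every point near $z$ is of the form $\Gamma(t,a')$ with $a'$ near $a$, and $y=u(a')$
there. The Jacobian of $\Gamma$ is $1+tQ(a')$. If it is nonzero at $(t_*,a)$, then $y$ is
continuous in a neighbourhood of $z$, against the definition of $t_*$. If it is zero,
then the kernel of $D\Gamma$ is spanned by $(0,F''(u(a)))$, and the Jacobian has a
nonzero derivative in this direction. So $\Gamma$ has a fold, and it maps a
neighbourhood of $(t_*,a)$ to one side of a $C^1$ hypersurface through $z$. This is
again a contradiction. Hence $|Y(t_*)|>0$ if $t_*<T$.

\emph{Step 4. Uniqueness.} Let $X$ and $\tilde X$ be admissible and start at $a$. By
Step 3 they have the same $t_*$, and they agree up to that time. Suppose $t_*<T$.
Afterwards both $Y(t)$ and $\tilde Y(t)$ contain the interval $Y(t_*)$ of length $m>0$.
So $|\dot X-\dot{\tilde X}|$ is at most a constant times the measure of the symmetric
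difference of $Y(t)$ and $\tilde Y(t)$. By (F1) this is the measure of the set of $k$
for which exactly one of $\gamma_k(t)$, $\tilde\gamma_k(t)$ is zero.

Let $\Delta(t)=\max_{[0,t]}|X-\tilde X|$, and let $t_k$ be the first time at which one of
the two gaps vanishes. The other one is then at most $C\Delta(t_k)$. By \eqref{gap} it
closes within a time $C'\Delta(t_k)/m$. Integrating in $t$ and $k$ we obtain
\[
\Delta(t)\le\frac{C''}{m}\int_{\{k:\ t_k<t\}}\Delta(t_k)\,dk .
\]
Let $t_0$ be the last time with $\Delta(t_0)=0$. If $t_0<T$, then for $t>t_0$
\[
\Delta(t)\le C''m^{-1}\,\big|\{k:t_0<t_k<t\}\big|\,\Delta(t).
\]
The measure on the right tends to zero as $t\downarrow t_0$, a contradiction. Hence
$X=\tilde X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorem \ref{thm:adjoint}, $Z$ is carried by the set $\{(a,x,k):a\in D(x)\}$, which
is analytic and hence measurable. In case (iii) its sections are null. In case (i)
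the velocity of a characteristic is a bounded multiple of $b(X)$. So $D(x)$ lies on
the streamline of $b$ through $x$, which is null because $d\ge2$. In case (ii), $Z$ is
carried by $\{(a,x,k):x=X(T;a)\}$, whose sections are null by Proposition
\ref{prop:front}. In all cases $Z_{\rm ac}=0$ almost everywhere on $G$, and Theorem
\ref{thm:defect} gives the claim for bounded $v$. It extends to $v\in L^1(\omega)$
because $p_h$ and $p$ are uniformly bounded.
\end{proof}

\subsection{Rate of convergence}

If the streamlines have a first integral, the estimate can be made quantitative.
Examples are a linear function when $b$ is constant, and the stream function when
$d=2$. Let $\delta_h=\sup_\theta\|S_hu_\theta-Su_\theta\|_{L^1(B)}$, where the ball $B$
contains the $x$-support of $\Phi$.

\begin{thm}\label{thm:rate}
Let $F=b(x)\phi(y)$, and let $H$ be smooth with $b\cdot\nabla H=0$ in $\R^d$. Put
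$\omega'=\{a\in\omega:\nabla H(a)\ne0\}$. For every monotone discretization and every
$v\in C_c^\infty(\omega')$ there is a constant $C$ such that
\[
\E\Big|\int_\omega(p_h-p)v\,dx\Big|^2\le C\,\delta_h^{1/(s+2)} .
\]
If $\delta_h=O(h^\alpha)$ for some $\alpha>0$, then for almost every $\theta$ we have
$p_h\to p$ weakly-$*$ in $L^\infty(\omega')$ along $h=2^{-n}$.
\end{thm}

\begin{proof}
We may assume $0<\delta_h<1$ and $|\psi|\le1$ for $\psi=\Phi_y$. For
$v=\sum\alpha_ie_i$ put $\|v\|_E^2=\sum\alpha_i^2$. This norm is equivalent to
$\|v/\chi\|_{H^s}$. By independence, $\|D_v1\|_{L^2(\PP)}=\pi\|v\|_E$. Hence
\eqref{parts} with $\gamma=1$ extends to all $v,\tilde v$ of finite norm.

Let $0<r\le1$. Take a smooth partition of unity $\rho_i\ge0$ on $\R$ by translates of one
function at scale $r$. Take continuous functions $0\le\zeta_i\le1$ with bounded overlap
that equal one on the support of $\rho_i$. Put $v_i=v\rho_i(H)$ and
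$\psi_i=\psi\zeta_i(H)$. At most $C/r$ of the $v_i$ are nonzero, and
$\|v_i\|_1\le Cr$, $\|v_i\|_E\le Cr^{-s}$. Define $U_h$ as before.

By \eqref{partsb}, exchanging the directions in one term of $\E U_h^2$ costs at most
$C\delta_hr^{-s}r$. There are $O(r^{-2})$ terms, and the bound \eqref{swap} is now $Cr$.
Thus $\E U_h^2\le C(r+\delta_hr^{-s-1})$.

Choose $\bar v\in C_c^\infty(\omega')$ with $\bar v\ge|v|$. Since $H$ is constant along
characteristics, $Z$ vanishes on each pair
$\big(\bar v\rho_i(H),|\psi|(1-\zeta_i(H))\big)$. Therefore
\[
|W_h(v,\psi)-U_h|\le\sum_iW_h\big(\bar v\rho_i(H),\,|\psi|(1-\zeta_i(H))\big).
\]
The right-hand side is bounded, and by \eqref{partsa} its expectation is at most
$C\delta_hr^{-s-1}$. The choice $r=\delta_h^{1/(s+2)}$ proves the estimate. The last
claim follows by summing it over $n$ for a countable set of $v$ that is dense in
$L^1(\omega')$.
\end{proof}

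For constant $b_l$, $\varepsilon=0$ and $\bar u\in BV$, Kuznetsov's estimate \cite{Ku}
gives $\alpha=1/2$.

\section{A one-dimensional example}

We prove that the failure described in \cite{Gi} survives the random perturbation
when $d=1$. Take $F(y)=y^2/2$, $I=[-2,2]$, $b_\pm=\pm3$, $M_\pm=y/2\pm y^2/12$ and
$\varepsilon=0$. Let $\omega=(-1,1)$, $\bar u=-x$ on $\omega$, and
$\bar u=-\operatorname{sign}x$ elsewhere. Take $c_0$ so small that $u_\theta'\le-1/2$ on
$\omega$. Let $0\le\beta\in C_c^\infty(0,1/16)$ be nonzero, and let $\Phi^\pm$ satisfy
$\Phi^\pm_y=\varphi(x)\beta(\pm y)$ with a cutoff $\varphi$ equal to one on $[-2,2]$.

\begin{prop}\label{prop:1d}
For $T\ge2$ both costs have the gradient $p\equiv\frac12\int\beta>0$. For every
$\theta$, the set of $T\in[2,3]$ at which $p_h\equiv0$ for at least one of the two costs
has measure at least $1/16-o(1)$ as $h\to0$.
\end{prop}

\begin{proof}
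For $t\ge2$ the solution is a stationary shock from $1$ to $-1$ at the point
$\frac12\int_\omega u_\theta$. This gives $p$. The scheme has the numerical flux
$\mathcal F_{i+1/2}=3M_+(y_i)-3M_-(y_{i+1})$, and $y_{n,i}$ is nonincreasing in $i$ with
values in $[-1,1]$. Let $i$ be the index with $y_{n,i}\ge0>y_{n,i+1}$, and put
$\vartheta_n=y_{n,i}-y_{n,i+1}\le2$. Then $|\mathcal F_{i+1/2}|\le2\vartheta_n$. Let
$E_n=h\sum_m(1-|y_{n,m}|)\ge0$. The flux at infinity is $1/2$. Summing the scheme
separately over $m\le i$ and $m>i$ gives
\[
E_{n+1}\le E_n-\Delta t\,(1-2\mathcal F_{i+1/2})\le E_n-\Delta t\,(1-4\vartheta_n).
\]
At time $2$ we have $E_n\to0$ by (A2). So the mean of $\vartheta_n$ over $[2,3]$ is at
least $1/4-o(1)$, and $\vartheta_n\ge1/8$ on a set of times of measure at least
$1/16-o(1)$. At such a time one of the intervals $(0,1/16)$ and $(-1/16,0)$ contains
no grid value. For the corresponding cost the end data in \eqref{ADJ} vanish.
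\end{proof}

By Fatou's lemma, the conclusion of Theorem \ref{thm:main} fails here for one of the
costs and a set of horizons of positive measure.

\begin{remark}
Take the same scheme for $d=2$, with $F=(y^2/2,0)$, $\omega=(-1,1)^2$ and
$\bar u=\bar u(x_1)$. Theorem \ref{thm:main}(i) applies. The rows of the mesh decouple,
and for the planar control $\theta=0$ each of them behaves as in Proposition
\ref{prop:1d}. So the convergence cannot hold for every control.
\end{remark}

\section{Summary and conclusions}

We studied the gradients computed by IMEX relaxation schemes for scalar
conservation laws with shocks. In two and more dimensions, under each of the
hypotheses of Theorem \ref{thm:main}, the unmodified discrete adjoint converges to the
continuous one for typical controls. This holds in every regime of $\varepsilon/h$ and
for every convergent monotone scheme. In one dimension it is false.

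Two cases are not settled. For a general flux, a shock that is characteristic on
one side can emit characteristics which another shock absorbs. The domains of
dependence may then have positive measure, and we have only the bound of Theorem
\ref{thm:defect}. Also, the proof uses monotonicity, so it does not cover high-order
reconstructions or systems.

\section*{Appendix}

\subsection*{A1. Proof of Proposition \ref{prop:scheme}}

By the condition on $\lambda$, the transport step forms convex combinations. Hence both
steps of \eqref{IMEX} preserve the convex set $\{w^l_K\in M_l(I)\}$. On this set their
Jacobians have nonnegative entries and column sums one. So they do not increase
$\sum_{K,l}(w^l_K-\tilde w^l_K)^+$, and (A1) follows.

Let $\eta$ be smooth and convex with $\eta(k_-)=0$. Define convex functions $H_l$ by
$H_l(M_l(k))=\int_{k_-}^k\eta'M_l'$, and put $\mathcal H(w)=\sum_lH_l(w^l)$. Since
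$H_l'(M_l(y))=\eta'(y)$ for all $l$, we have $\mathcal H(w)\ge\mathcal H(M(y))=\eta(y)$. If
$\eta''=1$, the difference is at least $\frac12|w-M(y)|^2$. By convexity,
\begin{equation}\label{entropy}
\mathcal H(w_{n+1})+\kappa\big(\mathcal H(w_*)-\eta(y_{n+1})\big)
\le\mathcal H(w_n)+\Delta t\sum_lf\big(H(w_n)\big)^l ,
\end{equation}
where $H(w)=(H_l(w^l))_l$. On smooth test functions the transpose of $f(\cdot)^l$ equals
$b_l\cdot\nabla+O(h)$. Testing \eqref{entropy} for $\eta''=1$ therefore gives
\[
\sum_n\Delta t\,\|w_n-M(y_n)\|^2_{L^2(B)}\le C_B\,(\varepsilon+\Delta t)\to0
\]
on every ball $B$. The function $\sum_lb_lH_l(M_l(k))$ is the entropy flux of $\eta$. So
\eqref{entropy} shows that every Young measure generated by the discrete solutions
satisfies all entropy inequalities for \eqref{state}, including the initial term.
For fluxes with $\dive_xF=0$, such a measure-valued solution is the Dirac mass at the
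entropy solution \cite{DP,CH}. This gives convergence in $L^1_{\rm loc}$ in space-time.

Finally, test \eqref{entropy} between the times $t$ and $T$ with a smooth compactly
supported function $\varphi(x)\ge0$. Along a subsequence, for almost every $t$,
\[
\limsup_{h\to0}\int\varphi\,\eta(y_N)\le\int\varphi\,\eta(y(t))+C(T-t).
\]
Let $t\to T$. Affine $\eta$ give weak convergence of $y_N$ to $y(T)$, and quadratic
$\eta$ then give strong convergence. This proves (A2).

\subsection*{A2. Addenda on the proof of Proposition \ref{prop:front}}

\emph{(F1).} By comparison and translation invariance, $y(t,\cdot)$ is nondecreasing
along every vector of the dual cone of $\C$. This cone contains $(-1,0,\dots,0)$ in its
interior. So $\{y(t,\cdot)>k\}$ is a Lipschitz subgraph with inner normal in $\C$. By the
finite speed of propagation, $\xi$ is finite and Lipschitz in $t$. Both sides of a
Lipschitz graph have positive density at each of its points, which gives the other
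statements.

\emph{(F2).} The solution belongs to $BV_{\rm loc}$, and $\nabla y$ is a measure with
values in $\C$. By Vol'pert's chain rule \cite[Theorem 3.96]{AFP}, equation
\eqref{state} says that $\partial_ty+\bar V\cdot\nabla y=0$, where $\bar V(z)$ is the mean of
$F'$ over $Y(z)$. By the coarea formula \cite[Theorem 3.40]{AFP}, for almost every $k$ the
vector $(1,\bar V)$ is then tangent to the graph of $\xi(\cdot,k)$ almost everywhere. This
is (F2).

\emph{(F3).} For smooth $\beta\ge0$ we claim that
\begin{equation}\label{renorm}
\partial_t\beta(y)+\dive\big(\beta(y)F'(y)\big)\le0 .
\end{equation}
By the chain rule, the diffuse part of this measure is $\beta(y)F''(y)\cdot\nabla y\le0$. At
a jump with $Y=[y_1,y_2]$, normal $n$ and speed $\xi_t$, its density is a positive
multiple of
\[
\beta(y_1)\big(F_n'(y_1)-\xi_t\big)-\beta(y_2)\big(F_n'(y_2)-\xi_t\big).
\]
This is nonpositive, because $F_n$ is convex and $\xi_t$ is the slope of its chord. This
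proves \eqref{renorm}. By a partition of unity in $k$, it follows that
$\int\Psi(t,x,y(t,x))\,dx$ is nonincreasing in $t$ for every $C^1$ function $\Psi\ge0$ with
bounded support in $x$ and $\Psi_t+F'(k)\cdot\nabla\Psi=0$. Take
\[
\Psi=\varphi(x-tF'(k))\,\big(k-u(x-tF'(k))\big)^2
\]
with a cutoff $\varphi\ge0$. The integral vanishes at $t=0$, hence for all $t$.

\end{document}
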